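\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\ta}{\theta}
\newcommand{\ph}{\varphi}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\baselineskip = 14pt

\title[Radial $\Phi^4$ measures by monotonicity]
{A short construction of the radial $\Phi^4$ measures by monotonicity}
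\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the radial $\Phi^4_d$ measure on the unit ball of $\R^d$ with Dirichlet
boundary condition. Oh, Tolomeo, Tzvetkov, and Wang obtained it in every dimension
as a limit point of measures whose interaction is switched off near the origin.
They showed that it is not Gaussian and that, for $d\ge4$, it is carried by $L^p$,
$p<\frac{2d}{d-2}$, and is singular with respect to the free field.
We give a short, self-contained proof of all these results. The proof also shows
that the limit is unique.

The key fact is that the modulus of the field at a given radius decreases
stochastically when the interaction is increased. We prove this by exchanging two
reflected Brownian paths when they meet.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the probability measure with formal expression
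\begin{equation}\label{formal}
d\rho=\frac1Z\exp\Big(-\frac14\int_{B_1}|u|^4dx-\frac12\int_{B_1}|\nabla u|^2dx\Big)du,
\end{equation}
where $B_1$ is the closed unit ball of $\R^d$, and $u$ ranges over real radial
functions vanishing on $\partial B_1$.

\subsection{Background}

Without a symmetry assumption, the $\Phi^4_d$ measure exists after renormalisation
for $d=2,3$; see Nelson \cite{Nel66} and Glimm and Jaffe \cite{GJ73}. For $d\ge4$,
the scaling limits of the lattice models are Gaussian, by the works of Aizenman
\cite{Aiz}, Fr\"ohlich \cite{Fro}, and Aizenman and Duminil-Copin \cite{ADC}.

In the radial setting, the free field is continuous except at the origin. It belongs
to $L^4(B_1)$ when $d\le3$ (see Ayache and Tzvetkov \cite{AT}), and then
\eqref{formal} is a weighted Gaussian measure. When $d\ge4$, its potential energy is
infinite. Oh, Tolomeo, Tzvetkov, and Wang \cite{OTTW} recently showed that a
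non-Gaussian measure can still be constructed. Their proof uses an extension of the
Bou\'e--Dupuis variational formula, interior bounds for the equation $\Delta z=z^3$,
and three successive corrections of the drift. They deduce singularity from
non-concentration inequalities, proved separately for $d=4$ and $d>4$.
Our aim is to replace these arguments by one elementary comparison.

\subsection{Radial \texorpdfstring{$\Phi^4_d$}{Phi4d} measures and main results}

We use the setting of \cite{OTTW}. A radial function is identified with its profile on
$(0,1]$. The pairing $\jb{\cdot,\cdot}$ and the $L^p(B_1)$ norms are taken with
respect to $r^{d-1}dr$. The radial Gaussian free field $\mu$ is the centred Gaussian
measure on $L^2_{\rm rad}(B_1)$ with covariance $(-\Delta)^{-1}$, where $\Delta$ is
the Dirichlet Laplacian. In other words, $\mu$ is the law of
$\sum_n\ld_n^{-1}g_ne_n$, where $\{e_n\}$ is an orthonormal basis with
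$-\Delta e_n=\ld_n^2e_n$, and the $g_n$ are independent standard Gaussians.
For an interval $I\subset(0,1]$ and $0<\eps<1$, set
\begin{equation}\label{rho_eps}
V_I(u)=\frac14\int_Iu(r)^4\,r^{d-1}dr,
\qquad
d\rho_\eps=\frac1{Z_\eps}e^{-V_{[\eps,1]}}d\mu,
\end{equation}
where $Z_\eps$ makes $\rho_\eps$ a probability measure.

Fix $\al\in(0,\frac12)$. Let $c^\al([\dl,1])$ be the closure of the smooth functions
in the H\"older space $C^\al([\dl,1])$, and let $R_\dl$ denote restriction to
$[\dl,1]$. The space $\X^\al$ consists of the functions $u$ on $(0,1]$ with
$R_\dl u\in c^\al([\dl,1])$ for all $\dl\in(0,1)$. The seminorms
$\|R_{1/k}u\|_{C^\al}$, $k\ge2$, make it a Polish space, whose Borel $\sigma$-algebra
is generated by the point evaluations. We check in Subsection~\ref{SUB:GFF} that $\mu$
and $\rho_\eps$ are probability measures on $\X^\al$. Finally, let
$p_c=\frac{2d}{d-2}$ if $d\ge3$, and $p_c=\infty$ if $d\le2$.

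\begin{theorem}[Existence and uniqueness of the limit]\label{THM:main}
Let $d\ge1$.
\begin{enumerate}
\item[{\rm(i)}] As $\eps\to0$, the whole family $\rho_\eps$ converges weakly on
$\X^\al$ to a probability measure $\rho_0$. For every $1\le p<p_c$, we have
$\int\|u\|_{L^p(B_1)}^p\,d\rho_0<\infty$, and hence $\rho_0$ is concentrated on
$L^p(B_1)$.
\item[{\rm(ii)}] If $d\le3$, the convergence holds in total variation, and
$d\rho_0=Z^{-1}e^{-V_{(0,1]}}d\mu$ with $Z>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sub-Gaussian tails]\label{THM:sub}
Let $d\ge1$, and let $\ph\in L^{4/3}(B_1)$ be a non-zero radial function which
vanishes near the origin. Then, with $\eta=\frac14\|\ph\|_{L^{4/3}}^{-4}$,
\[
\int\exp\big(\eta\jb{u,\ph}^4\big)\,d\rho_0(u)<\infty,
\]
and the law of $\jb{u,\ph}$ under $\rho_0$ has no atoms. Consequently, $\rho_0$ is a
non-Gaussian measure.
\end{theorem}

\begin{theorem}[Singularity]\label{THM:sing}
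For $d\ge4$, the measures $\rho_0$ and $\mu$ are mutually singular.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1, 1.6, 1.9, and 1.11 of \cite{OTTW}. For
$d\ge4$, convergence is proved there along a subsequence, and uniqueness of the limit
is left open in \cite[Remark 1.12\,(i)]{OTTW}.
\end{remark}

\subsection{Strategy}

The argument has three steps.

First, by the Markov property, the law of $R_\dl u$ under $\rho_\eps$, $\eps\le\dl$,
depends on $\eps$ only through the law of the real number $u(\dl)$. This step is taken
from \cite[Section 3]{OTTW}, and we include a short proof; see also Betz
\cite[Lemma 3.1]{Betz}. Much of \cite{OTTW} is then devoted to estimates which hold
uniformly over all values of $u(\dl)$. We control the law of $u(\dl)$ instead.

Second, we show that $|u(\dl)|$ becomes stochastically smaller whenever interaction is
added, at any location (Proposition~\ref{PROP:comp}). Its law is therefore monotone in
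$\eps$, and its moments are at most those of the free field. This yields
Theorem~\ref{THM:main}. The idea of removing a cut-off by correlation inequalities
goes back to Nelson \cite{Nel73} and to Guerra, Rosen, and Simon \cite{GRS}. Osada and
Spohn \cite{OS} used such inequalities for Gibbs measures on Brownian paths. The
inequality that we need, Lemma~\ref{LEM:cov}, is a two-point continuum version of the
absolute value FKG inequality, for which we refer to \cite{LO} and
\cite[Proposition A.2]{GPPS}. We prove it directly, by duplicating the field as in
Ginibre \cite{Gin} and applying the path exchange of Karlin and McGregor \cite{KM}.
The resulting moment bound \eqref{mom} is of the type proved by Brascamp and Lieb
\cite{BL} for log-concave perturbations of Gaussian measures.

Third, multiplying $\rho_\eps$ by $e^{V_I}$ switches off the interaction on $I$. The
moment bound still applies to the new measure, and Jensen's inequality gives
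\begin{equation}\label{key}
\int e^{V_I}d\rho_0\le\exp\Big(\int V_I\,d\mu\Big).
\end{equation}
Hairer and Steele \cite{HS} likewise bounded quartic exponential moments of the
$\Phi^4_3$ measure through estimates for a tilted measure. The tail bound in
Theorem~\ref{THM:sub} follows at once from \eqref{key}. When $d\ge4$, \eqref{key} also
gives uniform quartic tails for a sequence of linear functionals, one on each dyadic
shell, which are independent standard Gaussians under $\mu$. The Borel--Cantelli
lemmas then yield Theorem~\ref{THM:sing}.

\begin{remark}
The description of $\mu$ as a time-changed Brownian motion appears in
\cite[Remark 1.13]{OTTW}. That remark suggests a possible approach through the
Feynman--Kac formula and the spectral analysis of an $r$-dependent family of
Schr\"odinger operators; see also Xu \cite{Xu} for a Feynman--Kac construction of a
radial Gibbs measure on $\R^3$. We need no spectral or PDE estimates. Our proof does
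rely on the one-dimensional nature of the problem, and it does not give the
intermediate bounds of \cite{OTTW} that are uniform in the boundary value.
\end{remark}

Section~\ref{SEC:pre} describes the free field and the Markov property, and
Section~\ref{SEC:comp} contains the comparison principle. We prove
Theorem~\ref{THM:main} in Section~\ref{SEC:con}, and Theorems~\ref{THM:sub}
and~\ref{THM:sing} in Section~\ref{SEC:non}. The proofs use only textbook facts on
Brownian motion and weak convergence, and no result from the papers cited above.

\section{Preliminaries}\label{SEC:pre}

\subsection{The radial Gaussian free field}\label{SUB:GFF}

Define the decreasing function
\[
\tau(r)=\int_r^1s^{1-d}ds,\qquad 0<r\le1.
\]
It satisfies $\tau(r)\le r^{2-d}$ if $d\ge3$, and $\tau(r)\le|\log r|$ if $d\le2$.
Since $\Delta=r^{1-d}\partial_r\,r^{d-1}\partial_r$ on radial functions, two
integrations give
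\[
(-\Delta)^{-1}f(r)=\int_r^1q^{1-d}\int_0^qf(s)s^{d-1}ds\,dq
=\int_0^1\min\big(\tau(r),\tau(s)\big)f(s)s^{d-1}ds.
\]
Comparing covariances, we see that $\mu$ is the law of
\begin{equation}\label{BM}
u(r)=W_{\tau(r)},
\end{equation}
where $W$ is a standard Brownian motion. Its paths are locally $\beta$-H\"older for
$\al<\beta<\frac12$, and $C^\beta\subset c^\al$. Thus $\mu$ is a measure on $\X^\al$.
So is $\rho_\eps$, because $V_I$ is finite and continuous on $\X^\al$ for every compact
interval $I\subset(0,1]$. With $c_p=\E|W_1|^p$, we also obtain
\begin{gather}
\int\|u\|^p_{L^p(B_1)}d\mu=c_p\int_0^1\tau(r)^{\frac p2}r^{d-1}dr<\infty,
\qquad 1\le p<p_c,\label{Lp}\\
\Lambda(I):=\int V_I\,d\mu=\frac34\int_I\tau(r)^2r^{d-1}dr.\label{Lambda}
\end{gather}

\subsection{Markov property}

Fix $\dl\in(0,1)$. For $u$ as in \eqref{BM} and $r\in[\dl,1]$, write
\[
u(r)=b(r)+u(\dl)h(r),\qquad h(r)=\tau(r)/\tau(\dl).
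\]
If $s\le\dl\le r$, then $\E[b(r)u(s)]=\tau(r)-h(r)\tau(\dl)=0$. Hence the Gaussian
bridge $b$ is independent of $u|_{(0,\dl]}$. For $\ld\in\R$, define a probability
measure $\rho^+_\dl[\ld]$ on $c^\al([\dl,1])$ by
\begin{equation}\label{rho+}
\int F\,d\rho^+_\dl[\ld]
=\frac{\E\big[F(b+\ld h)\,e^{-V_{[\dl,1]}(b+\ld h)}\big]}
{\E\big[e^{-V_{[\dl,1]}(b+\ld h)}\big]}.
\end{equation}

\begin{lemma}\label{LEM:Markov}
The map $\ld\mapsto\rho_\dl^+[\ld]$ is weakly continuous. If $0<\eps\le\dl$ and
$\nu_{\eps,\dl}$ denotes the law of $u(\dl)$ under $\rho_\eps$, then
\begin{equation}\label{Markov}
(R_\dl)_\#\rho_\eps=\int\rho_\dl^+[\ld]\,\nu_{\eps,\dl}(d\ld).
\end{equation}
\end{lemma}

\begin{proof}
Continuity follows from \eqref{rho+} by dominated convergence. The density
$d\rho_\eps/d\mu$ is the product of $e^{-V_{[\dl,1]}(b+u(\dl)h)}$ and a positive
function of $u|_{(0,\dl]}$. By the independence above and Bayes' formula, the
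conditional law of $R_\dl u$ given $u|_{(0,\dl]}$ under $\rho_\eps$ is therefore
$\rho^+_\dl[u(\dl)]$. Averaging gives \eqref{Markov}.
\end{proof}

\section{Monotonicity in the interaction}\label{SEC:comp}

In this section, we let the strength of the interaction depend on the radius.
A \emph{weight} is a bounded Borel function $w:(0,1]\to[0,\infty)$ vanishing near $0$.
We set
\[
V_w(u)=\frac14\int_0^1u(r)^4w(r)\,r^{d-1}dr,\qquad
Z_w=\int e^{-V_w}d\mu,\qquad d\mu_w=\frac1{Z_w}e^{-V_w}d\mu.
\]
Then $\mu_w=\mu$ for $w=0$, and $\mu_w=\rho_\eps$ for $w=\ind_{[\eps,1]}$.
Throughout the section, $f,g:[0,\infty)\to\R$ are non-decreasing functions of at most
polynomial growth. Since $e^{-V_w}\le1$ and $\sup_{t\le T}|W_t|$ has finite moments of
all orders, all the integrals below converge absolutely, and differentiation under
the integral sign is justified.

\subsection{Comparison principle}

\begin{lemma}\label{LEM:cov}
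For every weight $w$ and all $r,s\in(0,1]$,
\[
\Cov_{\mu_w}\big(f(|u(r)|),\,g(|u(s)|)\big)\ge0.
\]
\end{lemma}

\begin{proof}
By symmetry, we may assume that $t_1:=\tau(r)\le t_2:=\tau(s)$. Let $X$ and $Y$ be
independent copies of the reflected Brownian motion $|W|$. Since $V_w(u)$ depends only
on $|u|$, \eqref{BM} shows that the covariance equals $\E[D]/(2Z_w^2)$, where
\[
D=\big(f(X_{t_1})-f(Y_{t_1})\big)\,\big(g(X_{t_2})-g(Y_{t_2})\big)\,
e^{-V_w(X\circ\tau)-V_w(Y\circ\tau)}.
\]
Consider the stopping time $\sigma=\inf\{t\ge t_1:X_t=Y_t\}$.

On $\{\sigma>t_2\}$, the continuous function $X-Y$ has constant sign on $[t_1,t_2]$.
As $f$ and $g$ are non-decreasing, $D\ge0$ on this event.

On $\{\sigma\le t_2\}$, exchange the paths $X$ and $Y$ after time $\sigma$. This
preserves the law of $(X,Y)$. Indeed, by the strong Markov property, given the past,
the two continuations are independent reflected Brownian motions starting from the
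same point. The exchange leaves $\sigma$ and the first factor of $D$ unchanged. It
also preserves the exponential factor, which depends only on $t\mapsto X_t^4+Y_t^4$.
It reverses the sign of the second factor. Hence
$\E[D\ind_{\{\sigma\le t_2\}}]=0$, and so $\E[D]\ge0$.
\end{proof}

\begin{proposition}[Comparison principle]\label{PROP:comp}
If $w_0\le w_1$ are weights and $r\in(0,1]$, then
\[
\int f(|u(r)|)\,d\mu_{w_1}\le\int f(|u(r)|)\,d\mu_{w_0}.
\]
\end{proposition}

\begin{proof}
Let $w_\ta=w_0+\ta(w_1-w_0)$ for $0\le\ta\le1$. By Fubini's theorem,
\[
\frac{d}{d\ta}\int f(|u(r)|)\,d\mu_{w_\ta}
=-\frac14\int_0^1\Cov_{\mu_{w_\ta}}\big(f(|u(r)|),\,|u(s)|^4\big)\,(w_1-w_0)(s)\,s^{d-1}ds.
\]
The right-hand side is non-positive by Lemma~\ref{LEM:cov}.
\end{proof}

\subsection{A priori estimates}

\begin{corollary}\label{COR:est}
For every weight $w$, every $r\in(0,1]$, and every $p\ge1$,
\begin{equation}\label{mom}
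\int|u(r)|^p\,d\mu_w\le\int|u(r)|^p\,d\mu.
\end{equation}
For every $\eps\in(0,1)$ and every interval $I\subset[\eps,1]$,
\begin{equation}\label{exp}
\int e^{V_I}d\rho_\eps\le e^{\Lambda(I)}.
\end{equation}
\end{corollary}

\begin{proof}
The bound \eqref{mom} is Proposition~\ref{PROP:comp} with $w_0=0$ and $f(x)=x^p$. For
\eqref{exp}, take $w=\ind_{[\eps,1]\setminus I}$. Jensen's inequality and \eqref{mom}
with $p=4$ give
\[
\int e^{V_I}d\rho_\eps=\frac{Z_w}{Z_\eps}
=\Big(\int e^{-V_I}d\mu_w\Big)^{-1}
\le\exp\Big(\int V_I\,d\mu_w\Big)\le e^{\Lambda(I)}.\qedhere
\]
\end{proof}

\section{Construction of the measure}\label{SEC:con}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
(i) Fix $\dl\in(0,1)$. The laws $\nu_{\eps,\dl}$ on $\R$ are tight by \eqref{mom}.
They are symmetric, because $\rho_\eps$ is invariant under $u\mapsto-u$. If $f$ is
bounded, continuous, and non-decreasing, then $\int f(|\ld|)\,\nu_{\eps,\dl}(d\ld)$ is
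monotone in $\eps$ by Proposition~\ref{PROP:comp}, and thus converges as $\eps\to0$.
These integrals determine a symmetric law. Hence $\nu_{\eps,\dl}$ converges weakly to
a probability measure $\nu_{0,\dl}$. By Lemma~\ref{LEM:Markov},
\begin{equation}\label{shell}
(R_\dl)_\#\rho_\eps\longrightarrow\int\rho^+_\dl[\ld]\,\nu_{0,\dl}(d\ld)
\qquad\text{weakly on }c^\al([\dl,1]).
\end{equation}

We now pass from the shells to $\X^\al$. Let $\eps_n\to0$ and $\kappa>0$. By
\eqref{shell} and Prokhorov's theorem, for each $k\ge2$ there is a compact set
$K_k\subset c^\al([\frac1k,1])$ such that
$\rho_{\eps_n}(R_{1/k}u\notin K_k)\le2^{-k}\kappa$ for all $n$. The set
$\bigcap_kR_{1/k}^{-1}(K_k)$ is compact in $\X^\al$ by a diagonal argument, and its
$\rho_{\eps_n}$-measure is at least $1-\kappa$. Thus $\{\rho_{\eps_n}\}$ is tight. By
\eqref{shell}, all limit points of all such sequences have the same finite-dimensional
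distributions. Therefore $\rho_\eps$ converges weakly to a probability measure
$\rho_0$, and
\begin{equation}\label{Markov0}
(R_\dl)_\#\rho_0=\int\rho^+_\dl[\ld]\,\nu_{0,\dl}(d\ld).
\end{equation}

For $r\in(0,1]$ and a compact interval $I\subset(0,1]$, the functions $|u(r)|^p$ and
$e^{V_I(u)}$ are non-negative and continuous on $\X^\al$. Hence
Corollary~\ref{COR:est} passes to the limit:
\begin{equation}\label{est0}
\int|u(r)|^p\,d\rho_0\le\int|u(r)|^p\,d\mu,
\qquad
\int e^{V_I}d\rho_0\le e^{\Lambda(I)}.
\end{equation}
Integrating the first bound against $r^{d-1}dr$ and using \eqref{Lp} completes the
proof of (i).

\smallskip\noindent
(ii) If $d\le3$, then $p_c>4$, so $V_{(0,1]}$ is finite $\mu$-almost surely by
\eqref{Lp}. By dominated convergence, $e^{-V_{[\eps,1]}}$ tends in $L^1(\mu)$ to the
almost surely positive function $e^{-V_{(0,1]}}$. Hence $Z_\eps\to Z>0$, and the
densities $d\rho_\eps/d\mu$ converge in $L^1(\mu)$.
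\end{proof}

\section{Non-triviality}\label{SEC:non}

Both remaining proofs combine \eqref{est0} with H\"older's inequality in the form
\begin{equation}\label{Holder}
\jb{u,\ph}^4\le4\|\ph\|_{L^{4/3}}^4V_I(u)
\qquad\text{if $\ph$ vanishes outside $I$.}
\end{equation}

\subsection{Sub-Gaussian tails}

\begin{proof}[Proof of Theorem~\ref{THM:sub}]
Choose $\dl\in(0,1)$ such that $\ph$ vanishes outside $I=[\dl,1]$. By \eqref{Holder}
and \eqref{est0},
\[
\int\exp\big(\eta\jb{u,\ph}^4\big)\,d\rho_0\le e^{\Lambda(I)}<\infty.
\]

To exclude atoms, define $\Psi$ on $[0,\tau(\dl)]$ by
$\Psi(\tau(s))=\int_\dl^s\ph(r)r^{d-1}dr$. By \eqref{BM} and integration by parts,
\[
\jb{b,\ph}=\int_0^{\tau(\dl)}\big(\Psi(t)-\jb{h,\ph}\big)\,dW_t.
\]
The continuous function $\Psi$ is not constant, since $\ph\ne0$. Thus $\jb{b,\ph}$ is
Gaussian with positive variance. By \eqref{rho+}, for every $c\in\R$ the event
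$\{\jb{u,\ph}=c\}$ is null under each $\rho_\dl^+[\ld]$. By \eqref{Markov0}, it is
null under $\rho_0$.

A real Gaussian variable $\xi$ with $\E[e^{\eta\xi^4}]<\infty$ must be constant. So
$\jb{u,\ph}$ is not Gaussian under $\rho_0$, and $\rho_0$ is not a Gaussian measure.
\end{proof}

\subsection{Singularity with respect to the free field}

\begin{proof}[Proof of Theorem~\ref{THM:sing}]
Fix $v\in C_c^\infty((\frac12,1))$ with $\|\nabla v\|_{L^2}=1$. For $n\ge2$, let
\[
v_n(r)=2^{\frac{n(d-2)}2}v(2^nr),\qquad
\xi_n(u)=\jb{u,-\Delta v_n},\qquad
A_n=\{\xi_n^2>\log n\}.
\]
The function $v_n$ is supported in the interior of $I_n=[2^{-n-1},2^{-n}]$, and
$\|\nabla v_n\|_{L^2}=1$. Since $\int\xi_n\xi_m\,d\mu=\jb{\nabla v_n,\nabla v_m}$, the
$\xi_n$ are independent standard Gaussians under $\mu$. In particular,
$\mu(A_n)\gtrsim(n\log n)^{-1/2}$, and the second Borel--Cantelli lemma gives
$\mu(\limsup_nA_n)=1$.

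Now let $\ta_n=2^{n(4-d)}$. Since $d\ge4$, we have $0<\ta_n\le1$. By scaling and
\eqref{Lambda},
\[
\|\Delta v_n\|_{L^{4/3}}^4=\ta_n\|\Delta v\|_{L^{4/3}}^4,
\qquad
\Lambda(I_n)\le\int_{I_n}r^{3-d}dr=\frac{C_d}{\ta_n},
\]
where $C_d=\int_{1/2}^1r^{3-d}dr$. With $\eta=\frac14\|\Delta v\|_{L^{4/3}}^{-4}$,
\eqref{Holder} reads $\eta\xi_n^4\le\ta_nV_{I_n}$. Jensen's inequality and
\eqref{est0} then yield
\[
\int e^{\eta\xi_n^4}d\rho_0\le\Big(\int e^{V_{I_n}}d\rho_0\Big)^{\ta_n}\le e^{C_d}.
\]
Hence $\rho_0(A_n)\le e^{C_d-\eta(\log n)^2}$, which is summable. The first
Borel--Cantelli lemma gives $\rho_0(\limsup_nA_n)=0$, so $\rho_0$ and $\mu$ are
mutually singular.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aiz}
M.~Aizenman, {\it Geometric analysis of $\phi^4$ fields and Ising models. I, II},
Comm. Math. Phys. 86 (1982), 1--48.

\bibitem{ADC}
M.~Aizenman, H.~Duminil-Copin, {\it Marginal triviality of the scaling limits of
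critical 4D Ising and $\phi^4_4$ models}, Ann. of Math. 194 (2021), 163--235.

\bibitem{AT}
A.~Ayache, N.~Tzvetkov, {\it $L^p$ properties for Gaussian random series},
Trans. Amer. Math. Soc. 360 (2008), 4425--4439.

\bibitem{Betz}
V.~Betz, {\it Existence of Gibbs measures relative to Brownian motion},
Markov Process. Related Fields 9 (2003), 85--102.

\bibitem{BL}
H.J.~Brascamp, E.H.~Lieb, {\it On extensions of the Brunn--Minkowski and
Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and
with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{Fro}
J.~Fr\"ohlich, {\it On the triviality of $\lambda\phi^4_d$ theories and the approach
to the critical point in $d\ge4$ dimensions}, Nuclear Phys. B 200 (1982), 281--296.

\bibitem{Gin}
J.~Ginibre, {\it General formulation of Griffiths' inequalities},
Comm. Math. Phys. 16 (1970), 310--328.

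\bibitem{GJ73}
J.~Glimm, A.~Jaffe, {\it Positivity of the $\phi^4_3$ Hamiltonian},
Fortschr. Physik 21 (1973), 327--376.

\bibitem{GRS}
F.~Guerra, L.~Rosen, B.~Simon, {\it The $P(\phi)_2$ Euclidean quantum field theory as
classical statistical mechanics}, Ann. of Math. 101 (1975), 111--259.

\bibitem{GPPS}
T.S.~Gunaratnam, C.~Panagiotis, R.~Panis, F.~Severo, {\it Random tangled currents for
$\varphi^4$: translation invariant Gibbs measures and continuity of the phase
transition}, arXiv:2211.00319.

\bibitem{HS}
M.~Hairer, R.~Steele, {\it The $\Phi^4_3$ measure has sub-Gaussian tails},
J. Stat. Phys. 186 (2022), Paper No. 38.

\bibitem{KM}
S.~Karlin, J.~McGregor, {\it Coincidence probabilities},
Pacific J. Math. 9 (1959), 1141--1164.

\bibitem{LO}
P.~Lammers, S.~Ott, {\it Delocalisation and absolute-value-FKG in the solid-on-solid
model}, Probab. Theory Related Fields 188 (2024), 63--87.

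\bibitem{Nel66}
E.~Nelson, {\it A quartic interaction in two dimensions}, in: Mathematical Theory of
Elementary Particles, MIT Press, 1966, 69--73.

\bibitem{Nel73}
E.~Nelson, {\it Probability theory and Euclidean field theory}, in: Constructive
Quantum Field Theory, Lecture Notes in Physics 25, Springer, 1973, 94--124.

\bibitem{OTTW}
T.~Oh, L.~Tolomeo, N.~Tzvetkov, Y.~Wang, {\it Radial $\Phi^4$ models in supercritical
regimes}, arXiv:2610.31267.

\bibitem{OS}
H.~Osada, H.~Spohn, {\it Gibbs measures relative to Brownian motion},
Ann. Probab. 27 (1999), 1183--1207.

\bibitem{Xu}
S.~Xu, {\it Invariant Gibbs measure for 3D NLW in infinite volume}, arXiv:1405.3856.

\end{thebibliography}

\end{document}
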